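\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bc}{\mathbb C}
\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
\newcommand{\co}{\mathcal O}
\newcommand{\ck}{\mathcal K}
\newcommand{\cg}{\mathcal G}
\newcommand{\cm}{\mathcal M}
\newcommand{\Ln}{\mathfrak n}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\lam}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\hV}{\widehat V}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}
\newtheorem*{thmohne}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}

\title{Plactic relations and MV-cycles for Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

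\begin{document}
\maketitle

{\bf Abstract:} Gaussent, Littelmann and Nguyen attached an MV-cycle to each gallery of type $A$ and showed that this cycle remembers exactly the Knuth class. We prove the corresponding theorem for the Kac--Moody group of any generalized Cartan matrix, symmetrizable or not, and for all integral galleries whose crystal has a highest element. We also show that every irreducible component of the intersection of a spherical orbit with an opposite semi-infinite orbit comes from a gallery, so these intersections are equidimensional. Two examples show that neither hypothesis on the galleries can be omitted.

\section{Introduction}

The plactic monoid records how tensor products of crystals decompose. For $GL_n$ it is presented by the Knuth relations, and in other types it is defined by Littelmann's path model \cite{Li95,Li96}. Building on \cite{GL}, Gaussent, Littelmann and Nguyen \cite{GLN} found this monoid inside the affine Gra\ss mann variety $\cg$ of type $A$. A gallery $\gamma$ determines a cell in a Bott--Samelson variety, and the closure $Z_\gamma$ of the image of this cell in $\cg$ is a Mirkovi\'c--Vilonen cycle. It depends only on the Knuth class of $\gamma$, and it determines this class. (For $SL_n$ one adds the relation $12\cdots n\sim\emptyset$, see \cite{To1}.) They conjectured an extension to all semisimple groups. Torres \cite{To2} proved one in type $C$, Xiao and Zhu \cite{XZ} treated concatenations of minuscule and quasi-minuscule paths, and Baumann, Gaussent and Littelmann \cite[\S4]{BGL} settled the case of all integral paths for all reductive groups.

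The path model also exists for Kac--Moody algebras, but much less is known there about the geometry. Write $\cg^\lam$ for a spherical orbit, $S_\lam$ and $T_\mu$ for the two kinds of semi-infinite orbits, and $\hgt$ for the height of a sum of simple coroots. Braverman, Finkelberg and Gaitsgory \cite{BFG} obtained the equidimensionality of $S_\lam\cap T_\mu$, and a crystal structure on its components, under conjectures which they verified in finite and affine type. For symmetrizable groups, Gaussent and Rousseau \cite{GR} related the Lakshmibai--Seshadri (LS) paths to pieces of maximal dimension of $\cg^\lam\cap T_\mu$. Again for symmetrizable groups, Bouthier and Vasserot \cite{BV} showed that $\cg^\lam\cap T_\mu$ has dimension $\hgt(\lam-\mu)$, and that the number of its components of top dimension is a weight multiplicity.

The aim of this article is to prove the full statement for all Kac--Moody groups. We call a gallery \emph{admissible} if it is integral and its crystal has a highest element (Section~\ref{galleries}). For example, every finite sequence of coweights in the Tits cone gives an admissible gallery. We show (see Theorem~\ref{main}):

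\begin{thmohne}
Consider the complex Kac--Moody group of an arbitrary generalized Cartan matrix.

a) If $\gamma$ is an admissible gallery of weight $\mu$ and highest weight $\lam$, then $Z_\gamma$ is an irreducible component of $\ov{\cg^\lam\cap T_\mu}$, of dimension $\hgt(\lam-\mu)$.

b) Two admissible galleries give the same cycle if and only if they are plactic equivalent.

c) The LS paths of shape $\lam$ and weight $\mu$ are in bijection with the set of all irreducible components of $\cg^\lam\cap T_\mu$. In particular, this intersection is equidimensional.
\end{thmohne}

It follows that the MV-cycles form a monoid isomorphic to the plactic monoid. The proof also shows that $S_\lam\cap T_\mu$ is equidimensional in all types. In finite type these results are contained in \cite{MV,GL,BGL}. To our knowledge, b) and the equidimensionality in c) are new for general symmetrizable groups, and in the non-symmetrizable case so is the dimension formula.

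The proof runs as follows. The set $\cg$ is homogeneous under the loop group of each minimal parabolic subgroup, so it fibres over an affine Gra\ss mann variety of rank one. In these fibrations a root operator becomes multiplication by a root subgroup. This idea is due to Braverman and Gaitsgory \cite{BrG} and to Baumann and Gaussent \cite{BG}, and it underlies \cite{BGL}. Those papers can rely on the dimension theorem of \cite{MV}; here we have to prove one. The upper bound comes from the fact that a Kac--Moody algebra has no ideal meeting the Cartan subalgebra trivially. For the lower bound we cut by hyperplanes, as in \cite{MV}, but in one simple direction at a time. This is legitimate because the sets being cut embed locally in a space of based maps of finite type.

One might hope to drop the word ``admissible''. In Section~\ref{examples} we show that this is impossible: a) fails without integrality, and b) fails for integral galleries without a highest element. We work over $\bc$ throughout.

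\section{Roots, coweights and groups}

Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix. Fix dual lattices $X$ and $X^\vee$, linearly independent simple roots $\alpha_i\in X$, and coroots $\alpha_i^\vee\in X^\vee$ with $\alpha_j(\alpha_i^\vee)=a_{ij}$. We assume that there are $\Lambda_i\in X$ with $\Lambda_i(\alpha_j^\vee)=\delta_{ij}$. In finite type this costs nothing: every reductive group has a central extension of this kind, with the same Gra\ss mann components. Let $Q^\vee$ be the coroot lattice, $\le$ the dominance order, and $T$ the torus with cocharacter lattice $X^\vee$.

Let $\mathfrak g$ be the Kac--Moody algebra in the sense of \cite{Kac}, with Chevalley generators $\se_i,\sff_i$. For a positive root $\beta$, real or imaginary, put $\Ln_\beta=\mathfrak g_{-\beta}$. By \cite[Lemma 1.5]{Kac},
\begin{equation}\label{kac}
\xi\mapsto([\se_i,\xi])_{i\in I}\quad\text{is injective on }\Ln_\beta .
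\end{equation}
Let $U$ be the pro-unipotent group with $U(A)=\exp\prod_\beta\Ln_\beta\otimes A$ for a $\bc$-algebra $A$. For $i\in I$ let $R_i\subset U$ be the subgroup given by the roots $\beta\ne\alpha_i$. Let $L_i\supset T$ be the reductive group with roots $\pm\alpha_i$, and put $P_i=R_i\rtimes L_i$. We write $x_i(b)$ and $y_i(a)$ for the upper and lower unitriangular matrices in $SL_2\subset L_i$. Every $u\in U$ is uniquely a product $r\,y_i(\chi_i(u))$ with $r\in R_i$. If $1+ab$ is invertible, then
\begin{equation}\label{sl2}
x_i(b)\,y_i(a)=y_i\Big(\frac a{1+ab}\Big)\,\alpha_i^\vee(1+ab)\,x_i\Big(\frac b{1+ab}\Big).
\end{equation}

Let $V_j$ be the irreducible module of highest weight $\Lambda_j$, with highest vector $v_j$. Complete the $\Lambda_j$ to a basis of $X$ by characters vanishing on $Q^\vee$. Let $V$ be the direct sum of the $V_j$ and of these characters. We write $\hV(A)$ for the product of the weight spaces of $V\otimes A$, and define $\hV_j(A)$ in the same way. All the groups $P_i(A)$ act on $\hV(A)$.

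\begin{lem}\label{basic}
a) Let $A\subset A'$ be $\bc$-algebras and $u\in U(A')$. If $uv_j\in\hV(A)$ for all $j$, then $u\in U(A)$.

b) Let $N$ be a vector space, and let $\xi\in\prod_\beta\Ln_\beta\otimes N$ have its lowest nonzero component in height $m\ge2$. Then for some $i\in I$ and $c\in\bc$, the element $\exp(c\ad\se_i)\xi$ has a nonzero component of height less than $m$.
\end{lem}

\begin{proof}
a) The map $\xi\mapsto(\xi v_j)_j$ is injective on $\Ln_\beta$. This is clear for simple $\beta$. In general it follows by induction from \eqref{kac}, since $[\se_i,\xi]v_j=\se_i\xi v_j$. Now write $u=\exp\sum\xi_\beta$. The component of $uv_j$ of weight $\Lambda_j-\beta$ is $\xi_\beta v_j$ plus a polynomial in components of smaller height. So $\xi_\beta\in\Ln_\beta\otimes A$ by induction.

b) Choose $\beta$ of height $m$ and $i$ with $[\se_i,\xi_\beta]\ne0$. The component of $\exp(c\ad\se_i)\xi$ in $\Ln_{\beta-\alpha_i}\otimes N$ is a polynomial in $c$ whose linear coefficient is $[\se_i,\xi_\beta]$.
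\end{proof}

\section{Galleries and root operators}\label{galleries}

\begin{defn}
A \emph{gallery} is a polyline $\gamma=(\mu_0=0,\mu_1,\dots,\mu_r)$ in $X^\vee\otimes\br$, taken up to subdivision, whose endpoint $\mu=\mu_r$ lies in $X^\vee$. We call $\mu$ the \emph{weight} of $\gamma$, and write $\gamma*\delta$ for concatenation.
\end{defn}

Fix $i$ and put $M=\varphi_i(\gamma)=\lfloor\max_j\alpha_i(\mu_j)\rfloor$ and $\varepsilon_i(\gamma)=M-\alpha_i(\mu)$. The root operators are defined as follows, after subdividing $\gamma$ if necessary.
\begin{itemize}
\item If $M\ge1$, let $\mu_q$ be the first point of $\gamma$ on the wall $\alpha_i=M$, and $\mu_p$ the last earlier point on $\alpha_i=M-1$. To get $f_i\gamma$, reflect the part between them in the wall $\alpha_i=M-1$ and translate the remaining tail by $-\alpha_i^\vee$.
\item If $\varepsilon_i(\gamma)\ge1$, let $\mu_p$ be the last point on $\alpha_i=M$, and $\mu_q$ the first later point on $\alpha_i=M-1$. To get $e_i\gamma$, reflect the part between them in the wall $\alpha_i=M$ and translate the tail by $\alpha_i^\vee$.
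\end{itemize}
In the remaining cases the operators are undefined. They are inverse to each other, and they are the operators of \cite{Li94} for the path with the same steps in reverse order. Let $B(\gamma)$ be the set of galleries obtained from $\gamma$ by root operators.

A \emph{peak} of $\alpha_i$ along a gallery is a value at which $\alpha_i$ turns from increasing to decreasing, possibly after a constant stretch.

\begin{defn}
A gallery $\gamma$ is \emph{integral} if all peaks of all $\alpha_i$ along all galleries in $B(\gamma)$ are integers. It is \emph{dominant} if no $e_i\gamma$ is defined. It is \emph{admissible} if it is integral and $B(\gamma)$ contains a dominant gallery. The weight of this dominant gallery is the \emph{highest weight} of $\gamma$; we shall see that it is well defined.
\end{defn}

\begin{defn}
Two galleries are \emph{plactic equivalent}, $\gamma\sim\delta$, if they have the same weight and the same monomials in the $e_i$ and $f_i$ are defined on them.
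\end{defn}

For admissible galleries in symmetrizable type, Littelmann's isomorphism theorem \cite{Li95} shows that this is the usual relation: some isomorphism of crystals $B(\gamma)\to B(\delta)$ sends $\gamma$ to $\delta$. For words and $GL_n$ it is Knuth equivalence.

For a dominant coweight $\lam$, let $B(\lam)$ be the crystal of the segment $(0,\lam)$. Its elements are the (reversed) LS paths of shape $\lam$. We use one fact about them: \emph{the segment $(0,\lam)$ is integral.} This is proved in \cite[\S4]{Li95}; see \cite{JL} for matrices which are not symmetrizable. The steps of a gallery in $B(\lam)$ have the form $c_jw_j\lam$, with $c_j>0$, $\sum c_j=1$ and $w_j$ in the Weyl group. So the segment is the only element of $B(\lam)$ of weight $\lam$.

\begin{lem}\label{titscone}
A concatenation of integral galleries is integral. A gallery whose steps $\mu_j-\mu_{j-1}$ are coweights in the Tits cone is admissible.
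\end{lem}

\begin{proof}
The roots take integer values at the junction, so a root operator acts on a concatenation by acting on one factor. This gives the first claim. The segment $(0,w\lam)$ lies in $B(\lam)$, so the galleries in the second claim are integral. The weights in their crystals are bounded above by the sum of the dominant conjugates of the steps. Hence repeated application of the $e_i$ ends at a dominant gallery.
\end{proof}

\section{The affine Gra\ss mann variety}\label{grass}

Put $\co=\bc[[t]]$ and $\ck=\bc((t))$. The stabilizer of the lattice $\hV(\co)$ in $P_i(\ck)$ is $P_i(\co)$. Indeed, $L_i$ acts faithfully on the quotient of $V$ by $(\operatorname{Lie}R_i)V$, and Lemma~\ref{basic}\,a) takes care of $R_i$. For $\mu\in X^\vee$ we also write $t^\mu$ for the lattice $t^\mu\hV(\co)$, and we set
$$
T_\mu=U(\ck)\,t^\mu,\qquad \cg=\bigsqcup_{\mu\in X^\vee}T_\mu .
$$
By the Iwasawa decomposition of $L_i(\ck)$, we have $\cg=P_i(\ck)/P_i(\co)$ for \emph{every} $i$. So all the $P_i(\ck)$ act on $\cg$. Let $G(\co)$ be the group generated by the $P_i(\co)$, and put $\cg^\lam=G(\co)t^\lam$ for dominant $\lam$. In finite type these are the usual objects. In general $\cg$ is the Gra\ss mannian of the Kac--Moody group completed along the negative roots.

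\subsection*{Topology and dimension}
Fix $i$. For $h\ge0$, divide $P_i$ by the subgroup given by the roots $\sum n_j\alpha_j$ with $\sum_{j\ne i}n_j>h$. The quotient is a linear algebraic group, and we call its affine Gra\ss mann variety the \emph{level} $h$. The set $\cg$ is the inverse limit of the levels, and the \emph{$i$-topology} is the inverse limit topology. We write $\pr_i$ for the projection to level $0$, the Gra\ss mann variety of $L_i$.

A subset of $\cg$ is \emph{bounded} if its image in each level lies in a finite-dimensional subvariety. Its \emph{dimension} is the supremum of the dimensions of the closures of these images. A proper closed subset of an irreducible bounded set of finite dimension has smaller dimension. On $T_\mu$ these notions do not depend on $i$, since $T_\mu$ is the inverse limit of the corresponding spaces for the finite-dimensional quotients of $U$.

The subgroups of $P_i(\ck)$ by which we multiply below, such as $U(\co)$, $T(\co)$ and $x_i(t^m\co)$, act on bounded pieces of each level through connected algebraic groups. For such a group $H$ and a bounded irreducible set $W$, the set $HW$ is therefore bounded and irreducible. Its closure does not change if $H$ or $W$ is replaced by a dense subset.

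The set $T_\mu$ is the preimage of the orbit $y_i(\ck)t^\mu$ in level $0$. By \cite[Proposition 3.1]{MV}, the closure of this orbit is the union of the orbits of the points $t^{\mu+k\alpha_i^\vee}$ with $k\ge0$. Moreover, the boundary of the orbit is a hyperplane section of its closure.

\subsection*{The sets $S_\lam$ and $X_\lam$}
For a lattice $z\in T_\mu$ let $\ell_j(z)$ be the least $m$ with $t^mv_j\in z$, or $\infty$ if there is none. Then $\ell_j(z)\ge\Lambda_j(\mu)$, and by Lemma~\ref{basic}\,a) equality for all $j$ holds only at $z=t^\mu$. If all $\ell_j(z)$ are finite, define $\lam(z)\in\mu+Q^\vee$ by $\Lambda_j(\lam(z))=\ell_j(z)$. Put $S_\lam=\{z\mid\lam(z)=\lam\}$. In finite type this is the semi-infinite orbit opposite to $T_\lam$. The functions $\ell_j$ are invariant under all the $x_i(\ck)$. The condition that $z$ contain a given vector is closed in each $i$-topology, and hence so is the condition $\ell_j\le m$.

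For dominant $\lam$, let $X_\lam$ be the set of $z\in\bigcup_{\mu\in\lam+Q^\vee}T_\mu$ which contain $t^{\Lambda_j(\lam)}\hV_j(\co)$ for all $j$. This set is closed in each $i$-topology, is stable under $G(\co)$, and contains $t^\lam$. Thus $\cg^\lam\subset X_\lam$. For $z\in X_\lam\cap T_\mu$ we have $\mu\le\lam(z)\le\lam$.

\section{Galleries, subgroups and MV-cycles}

An \emph{MV-cycle of type $(\lam,\mu)$} is an irreducible component of the closure of $\cg^\lam\cap T_\mu$ in $T_\mu$. For $\omega\in X^\vee\otimes\br$ put
$$
U_\omega=\exp\prod_\beta\Ln_\beta\otimes t^{-\lfloor\beta(\omega)\rfloor}\co .
$$
This is a subgroup of $U(\ck)$. For $\mu\in X^\vee$, the group $U_\mu$ is the stabilizer of $t^\mu$ in $U(\ck)$.

\begin{defn}
For a gallery $\gamma=(\mu_0,\dots,\mu_r)$ of weight $\mu$, let $Z_\gamma$ be the closure in $T_\mu$ of
$$
U_{\mu_0}U_{\mu_1}\cdots U_{\mu_r}\,t^\mu .
$$
\end{defn}

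This does not depend on the subdivision. For if $\omega$ lies on the segment $[\omega',\omega'']$, then splitting the roots by the sign of $\beta(\omega''-\omega')$ gives $U_\omega\subset U_{\omega'}U_{\omega''}$. The set $Z_\gamma$ is irreducible, bounded, and stable under $U(\co)$ and $T(\co)$.

In type $A$ the displayed product is the image of the Bott--Samelson cell, by \cite[Corollary 3]{GLN}. The sign convention there is opposite to ours, so their gallery $\gamma$ is our $-\gamma$. In general the product is the image of the cell $U_{\mu_0}\times_{U_{\mu_0}\cap U_{\mu_1}}U_{\mu_1}\times\cdots\times U_{\mu_r}/U_{\mu_r}$.

\section{Main Theorem}

\begin{thm}\label{main}
Let $\gamma$ be an admissible gallery of weight $\mu$ and highest weight $\lam$.
\begin{itemize}
\item[a)] The set $Z_\gamma$ is an MV-cycle of type $(\lam,\mu)$, and $\dim Z_\gamma=\hgt(\lam-\mu)$.
\item[b)] If $\delta$ is a second admissible gallery, then $Z_\gamma=Z_\delta$ if and only if $\gamma\sim\delta$.
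\item[c)] For any dominant $\lam$ and any $\mu$, the map $\delta\mapsto Z_\delta$ is a bijection from the galleries of weight $\mu$ in $B(\lam)$ onto the MV-cycles of type $(\lam,\mu)$. In particular, every irreducible component of $\cg^\lam\cap T_\mu$ has dimension $\hgt(\lam-\mu)$.
\end{itemize}
\end{thm}

For MV-cycles $Z\subset T_\mu$ and $Z'\subset T_{\mu'}$, let $Z\cdot Z'$ be the closure in $T_{\mu+\mu'}$ of the set of points $ut^\mu z'$, where $u\in U(\ck)$, $ut^\mu\in Z$ and $z'\in Z'$.

\begin{coro}\label{monoid}
The product of two MV-cycles is an MV-cycle. The map $\gamma\mapsto Z_\gamma$ is an isomorphism from the monoid of admissible galleries modulo $\sim$ onto the monoid of MV-cycles.
\end{coro}

\begin{coro}\label{stable}
For all coweights $\mu\le\lam$, the set $S_\lam\cap T_\mu$ has finitely many irreducible components, and each has dimension $\hgt(\lam-\mu)$.
\end{coro}

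The proofs are given in Section~\ref{proofs}.

\section{Root operators on cycles}

In this section and the next we fix $i$ and write $\alpha,x,y,\pr$ for $\alpha_i,x_i,y_i,\pr_i$. A bar denotes closure in the $i$-topology.

Let $Z\subset T_\mu$ be closed, irreducible and bounded. Let $M=\varphi_i(Z)$ be the least integer $M\ge\alpha(\mu)$ with $\pr(Z)\subset y(t^{-M}\co)t^\mu$, and put $\varepsilon_i(Z)=M-\alpha(\mu)$. Clearly $\varphi_i(Z_\gamma)=\varphi_i(\gamma)$. Let $Z^\circ$ be the dense open set of $z\in Z$ for which $\pr(z)=y(a)t^\mu$ for some $a$ of valuation $-M$.

If $z\in Z^\circ$ and $\val b=M-k$ with $k\ge1$, then \eqref{sl2} gives
\begin{equation}\label{move}
\pr(x(b)z)=y(a')\,t^{\mu-k\alpha^\vee},\qquad\val a'=-(M-k).
\end{equation}
Hence
$$
F_iZ=\ov{x(t^{M-1}\co)Z}\cap T_{\mu-\alpha^\vee}
$$
is open and dense in $\ov{x(t^{M-1}\co)Z}$, and $\varphi_i(F_iZ)=M-1$. By induction, $\ov{F_i^kZ}=\ov{x(t^{M-k}\co)Z}$ for $k\ge1$. Since $\ov Z\subsetneq\ov{F_iZ}$, we have $\dim F_iZ\ge\dim Z+1$.

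We call $Z$ a \emph{cycle} if in addition the $\ell_j$ are bounded on $Z$. Then $\lam(z)$ takes a largest value $\lam(Z)$, on a dense open subset of $Z$. The set $F_iZ$ is again a cycle, and $\lam(F_iZ)=\lam(Z)$.

\begin{lem}\label{sharp}
Let $Z\subset T_\mu$ be a cycle, and put $M=\varphi_i(Z)$, $n=\varepsilon_i(Z)$ and $\kappa=\mu+n\alpha^\vee$. Let $Z^\sharp$ be the closure of $x(\ck)Z\cap\pr^{-1}(t^\kappa)$. Then $Z^\sharp$ is a cycle in $T_\kappa$ with $\lam(Z^\sharp)=\lam(Z)$ and $\varphi_i(Z^\sharp)=M+n$. Moreover,
$$
Z^\sharp\subset\ov{x(t^M\co)Z},\qquad Z\subset F_i^nZ^\sharp,\qquad\dim Z\le\dim Z^\sharp+n .
$$
\end{lem}

\begin{proof}
The stabilizer of $t^\kappa$ in $x(\ck)$, acting on level $0$, is $x(t^{M+n}\co)$. If $n=0$, then $Z^\sharp=\ov{x(t^M\co)Z}$ and all claims are clear.

Let $n\ge1$ and $z\in Z^\circ$. A computation in $SL_2$ gives $\pr(z)=y(a)t^\mu=x(a^{-1})t^\kappa$. The other points of $Z$ project to other $x(\ck)$-orbits. Let $b(z)$ be the sum of the terms of $a^{-1}$ of degrees $M,\dots,M+n-1$. Its $n$ coefficients are regular functions on $Z^\circ$. Put $\psi(z)=x(-b(z))z$. Then
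$$
x(\ck)Z\cap\pr^{-1}(t^\kappa)=x(t^{M+n}\co)\,\psi(Z^\circ),
$$
and this set is irreducible and bounded. The remaining claims follow from $z=x(b(z))\psi(z)$ and the invariance of the $\ell_j$.
\end{proof}

Call a cycle $Z\subset T_\mu$ \emph{maximal} if $\dim Z=\hgt(\lam(Z)-\mu)$. The next proposition justifies the name.

\begin{prop}\label{bound}
\begin{itemize}
\item[a)] Every cycle $Z\subset T_\mu$ satisfies $\dim Z\le\hgt(\lam(Z)-\mu)$.
\item[b)] If $Z$ is maximal and $Z\ne\{t^\mu\}$, then $\varepsilon_j(Z)>0$ for some $j$.
\item[c)] If $Z$ is maximal, then so are $F_iZ$ and $Z^\sharp$, and $Z=F_i^{\varepsilon_i(Z)}Z^\sharp$.
\item[d)] The map $F_i$ is injective on maximal cycles.
\end{itemize}
\end{prop}

\begin{proof}
We prove a) and b) by induction on $d=\hgt(\lam(Z)-\mu)$. If $d=0$, then $Z=\{t^\mu\}$. If some $\varepsilon_j(Z)>0$, then a) follows from Lemma~\ref{sharp} for the index $j$ and the induction hypothesis.

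Suppose that $d>0$ and all $\varepsilon_j(Z)=0$. After translating by $t^{-\mu}$ we may assume $\mu=0$. Let $m$ be the largest integer such that every point of $Z$ is $\exp(\xi)t^0$ for some $\xi$ with components only in heights $\ge m$. Then $m\ge2$, and for some point of $Z$ the part of $\xi$ of height $m$ is not integral. We have
$$
x_j(c)\exp(\xi)t^0=\exp\big(\exp(c\ad\se_j)\xi\big)t^0 .
$$
Apply Lemma~\ref{basic}\,b) with $N=\ck/\co$. It shows that for a suitable $j$, the cycle $\ov{x_j(\co)Z}\subset T_0$ has a smaller value of $m$. This cycle contains $Z$ strictly and has the same $\lam$. Repeating the step, we reach a cycle $Z'\supsetneq Z$ in $T_0$ with the same $\lam$ and with some $\varepsilon_j(Z')>0$. Hence $\dim Z<\dim Z'\le d$. This proves a) and b).

Part c) follows from a), Lemma~\ref{sharp} and the inequality $\dim F_iZ\ge\dim Z+1$.

For d), let $Z=F_iZ_1$ with $Z_1$ maximal, and put $n=\varepsilon_i(Z)=\varepsilon_i(Z_1)+1$. The coweight $\kappa$ is the same for $Z$ and $Z_1$. By \eqref{move}, every point of $Z_1^\circ$ has an $x(\ck)$-translate in $Z$. So $Z_1^\sharp\subset Z^\sharp$. These two cycles have the same dimension, so they are equal. Therefore $Z_1=F_i^{n-1}Z^\sharp$ is determined by $Z$.
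\end{proof}

\section{Folding a gallery}

The following is the Kac--Moody form of the compatibility with root operators found in \cite{BG,BGL}.

\begin{prop}\label{fold}
Let $\gamma$ be an integral gallery and $M=\varphi_i(\gamma)$. If $M\ge1$, then $Z_{f_i\gamma}=F_iZ_\gamma$. If $M=0$, then $\ov{Z_\gamma}$ is stable under $L_i(\co)$.
\end{prop}

\begin{proof}
For $m\in\bz$ put $H_m=T(\co)x(t^m\co)$ and $Y_m=y(t^{-m}\co)$. These two groups generate a parahoric subgroup $K_m$ of $L_i(\ck)$, in which $Y_mH_m$ is dense. Write $R_\omega=R_i(\ck)\cap U_\omega$, so that $U_\omega=R_\omega Y_{\lfloor\alpha(\omega)\rfloor}$. The group $R_\omega$ is normalized by $H_m$ if $\alpha(\omega)\le m$, and by $Y_m$ if $\alpha(\omega)\ge m$. For $k\le m$, formula \eqref{sl2} shows that $H_mY_k$ and $Y_kH_m$ have a common dense subset. So for every bounded set $W$,
\begin{equation}\label{swap}
\ov{H_mU_\omega W}=\ov{U_\omega H_mW}\qquad\text{if }\alpha(\omega)\le m .
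\end{equation}

By integrality, $M$ is the maximum of $\alpha$ on $\gamma$. Let $\mu_q$ be the first point where it is attained, and consider the tail
$$
W=\ov{U_{\mu_q}\cdots U_{\mu_r}t^\mu}.
$$
The group $H_M$ fixes $t^\mu$, so $W$ is $H_M$-stable by \eqref{swap}. It is also stable under $Y_M\subset U_{\mu_q}$, and hence under $K_M$. If $M=0$, then $q=0$ and $K_0=L_i(\co)$, which proves the second claim.

Let $M\ge1$, and let $\mu_p$ be as in the definition of $f_i$. For $p<j<q$ we have $M-1<\alpha(\mu_j)<M$. For $j\le p$ we have $\alpha(\mu_j)\le M-1$, since otherwise $\alpha$ would have a peak strictly between $M-1$ and $M$. The group $Y_{M-1}$ normalizes $R_{\mu_p},\dots,R_{\mu_{q-1}}$ and stabilizes $W$. Therefore
$$
W':=\ov{U_{\mu_p}\cdots U_{\mu_{q-1}}W}=\ov{R_{\mu_p}\cdots R_{\mu_{q-1}}W}.
$$
This set is stable under the Iwahori subgroup $J$ generated by $Y_{M-1}$ and $H_M$. Put
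$$
s=\begin{pmatrix}0&t^{M-1}\\-t^{1-M}&0\end{pmatrix}\in K_{M-1}.
$$
Both $Y_{M-1}H_{M-1}$ and $Y_{M-1}sJ$ are dense in $K_{M-1}$, and $Y_{M-1}\subset U_{\mu_p}$. Using \eqref{swap} and the $T(\co)$-stability of $Z_\gamma$, we get
\begin{equation}\label{folded}
\ov{F_iZ_\gamma}=\ov{H_{M-1}U_{\mu_0}\cdots U_{\mu_p}W'}=\ov{U_{\mu_0}\cdots U_{\mu_p}H_{M-1}W'}=\ov{U_{\mu_0}\cdots U_{\mu_p}\,sW'}.
\end{equation}

Let $\mu'_j$ be the vertices of $f_i\gamma$. Conjugation by $s$ acts on the groups $R_\omega$ by the reflection in the wall $\alpha=M-1$. So $sR_{\mu_j}s^{-1}=R_{\mu'_j}$ for $p\le j<q$. Since $s\in t^{-\alpha^\vee}K_M$, we also have
$$
sW=t^{-\alpha^\vee}W=\ov{U_{\mu'_q}\cdots U_{\mu'_r}t^{\mu-\alpha^\vee}}.
$$
For $p<j<q$ we have $U_{\mu'_j}=R_{\mu'_j}Y_{M-2}$. The group $Y_{M-2}$ normalizes these $R_{\mu'_j}$ and stabilizes $sW$. Hence the right side of \eqref{folded} is $\ov{Z_{f_i\gamma}}$.
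\end{proof}

\section{Based maps and hyperplane sections}

To exclude components of small dimension we want to use Krull's principal ideal theorem. For this we need a finiteness statement.

Let $\nu=\sum\nu_j\alpha_j^\vee$ with all $\nu_j\ge0$. For a $\bc$-algebra $A$, consider the pairs $(u,(Q_j)_{j\in I})$ such that
\begin{itemize}
\item $u$ is a class in $U(A[t])\backslash U(A((t^{-1})))$,
\item $Q_j\in A[t]$ is monic of degree $\nu_j$, and $Q_juv_j\in\hV(A[t])$.
\end{itemize}
By induction on the height, each class has a unique \emph{normal} representative, with $\log u$ having coefficients in $t^{-1}A[[t^{-1}]]$. So these pairs are the points of a closed subscheme $\ov\cm{}^\nu$ of an affine space of countable dimension. Let $\cm^\nu$ be the subscheme where, for each $j$, the coordinates of $Q_juv_j$ generate the unit ideal of $A[t]$. It is open, because the monic polynomial $Q_j$ is one of these coordinates.

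The scheme $\cm^\nu$ is a model for the space of based maps from $\mathbb P^1$ to the flag scheme. Finiteness and smoothness of such spaces are proved in \cite{BFG}, with an appendix due to Joseph, and in \cite{BV}. We give a direct proof for our model. Its third step is a form of the multiplication map studied in \cite{KPW}.

\begin{prop}\label{smooth}
Every $\bc$-point of $\cm^\nu$ has an open neighbourhood isomorphic to an open subscheme of the affine space of dimension $2\hgt\nu$.
\end{prop}

\begin{proof}
By Lemma~\ref{basic}\,a), $\cm^0$ is a point. Let $\nu\ne0$, and fix a $\bc$-point with normal representative $u_0$. Then $u_0\ne1$. We move this point by automorphisms into an open set where induction applies.

\emph{Step 1.} Let $c\in\bc$, and let $u=r\,y_i(\chi)$ be normal, with $r\in R_i$. Put
$$
u'=x_i(c)\,r\,x_i(-c)\;y_i\Big(\frac{\chi}{1+c\chi}\Big),\qquad Q'_j=Q_j(1+c\chi)^{\delta_{ij}} .
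$$
The series $Q_i\chi$ is a coordinate of $Q_iuv_i$, so $Q_i'$ is a monic polynomial of degree $\nu_i$. By \eqref{sl2}, $Q'_ju'v_j=x_i(c)Q_juv_j$. This defines an action of $x_i(\bc)$ on $\cm^\nu$. When $\chi=0$ it is conjugation. Applying Lemma~\ref{basic}\,b) repeatedly, we may therefore assume that $\chi_i(u_0)\ne0$ for some $i$.

\emph{Step 2.} Put $Q=\prod_jQ_j$. By Lemma~\ref{basic}\,a), the representatives $u$ lie in $U(A[t,Q^{-1}])$. Let $f\in\bc[t]$, and consider the open subscheme where $f$ is invertible modulo $Q$. Multiply each $\Ln_\beta$ by $f^{n}$, where $n$ is the coefficient of $\alpha_i$ in $\beta$. This gives an endomorphism of $U(A[t,Q^{-1}])$ which preserves $U(A[t])$. Since $f$ acts bijectively on $A[t,Q^{-1}]/A[t]$, induction on the height shows that it is bijective on classes. It multiplies the coordinates of $Q_juv_j$ by powers of $f$ and fixes the coordinate $Q_j$. So the conditions defining $\cm^\nu$ hold for $u$ if and only if they hold for its image.

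We obtain an automorphism of the open subscheme, which replaces $\chi_i(u)$ by $f\chi_i(u)$ modulo polynomials. Take $f$ generic of large degree. Then our point lies in the open subscheme, and afterwards the coefficient of $t^{-1}$ in $\chi_i(u_0)$ is nonzero.

\emph{Step 3.} A class is the same as a pair consisting of $\chi\in t^{-1}A[[t^{-1}]]$ and $r\in R_i(A[t])\backslash R_i(A((t^{-1})))$, through $u=r\,y_i(\chi)$. Consider the open subscheme of $\cm^\nu$ where the coefficient $c$ of $t^{-1}$ in $\chi$ is invertible. There we can write $\chi^{-1}=q-\chi'$, with $q=c^{-1}t+d$ and $\chi'\in t^{-1}A[[t^{-1}]]$. The matrix $E=\left(\begin{smallmatrix}0&1\\-1&q\end{smallmatrix}\right)\in SL_2(A[t])$ satisfies
$$
E\,y_i(\chi)=y_i(\chi')\,\alpha_i^\vee(\chi)\,x_i(\chi^{-1}).
$$
Put $u'=ErE^{-1}y_i(\chi')$ and $Q'_j=Q_j(c^{-1}\chi)^{\delta_{ij}}$. Then $Q_i'$ is a monic polynomial of degree $\nu_i-1$, and
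$$
Q'_ju'v_j=c^{-\delta_{ij}}E\,Q_juv_j .
$$
Thus $(u',(Q'_j))$ is a point of $\cm^{\nu-\alpha_i^\vee}$. Conversely, $q$ and such a point give back $\chi=(q-\chi')^{-1}$, $Q_i=c\,(q-\chi')Q_i'$ and the class of $r$. So the open subscheme is isomorphic to $\mathbb G_m\times\mathbb A^1\times\cm^{\nu-\alpha_i^\vee}$, and the proposition follows by induction.
\end{proof}

\begin{prop}\label{cut}
Let $Y\subset\cg$ be bounded, irreducible and closed in the $i$-topology. Assume that a dense subset of $Y$ lies in $T_{\mu-k\alpha_i^\vee}$, and that $\ell_j\le\Lambda_j(\lam)$ on $Y$ for all $j$. Then every point $z\in Y\cap T_\mu\cap S_\lam$ lies on a cycle in $Y\cap T_\mu$ of dimension at least $\dim Y-k$.
\end{prop}

\begin{proof}
We first show that $z$ has an open neighbourhood in $Y$ which is an algebraic variety. For this purpose we may translate by an element of $x_i(\ck)T(\ck)$, which only shifts the $\ell_j$ by constants. So we may assume that $\pr_i(z)=t^0$, that $z\in S_\nu$, and that $\ell_j\le\nu_j$ on $Y$.

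The preimage of the big open cell of level $0$ consists of the points $(r\sigma)^{-1}t^0$. Here
$$
\sigma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(\bc[t^{-1}]),\qquad r\in R_i(\bc[t^{-1}]),
$$
and both are equal to $1$ at $t=\infty$. The coefficients of $\sigma$ and $r$ are coordinates on this open set. On $Y$, the matrix $\sigma$ stays in a finite-dimensional variety $\Sigma$, and $t^{\nu_j}r\sigma v_j$ is polynomial in $t$. Put
$$
u=r\,y_i(c/a),\qquad Q_j=t^{\nu_j}a^{\delta_{ij}},\qquad\text{so that}\quad Q_juv_j=t^{\nu_j}r\sigma v_j .
$$
Since $r=u\,y_i(-c/a)$, the map $(\sigma,r)\mapsto(\sigma,u,(Q_j))$ is a closed embedding of this open part of $Y$ into $\Sigma\times\ov\cm{}^\nu$. At the point $z$, the vectors $Q_juv_j$ do not vanish at $t=0$, because $z\in S_\nu$. They do not vanish at any other value of $t$, because $r\sigma$ is invertible there. So $z$ maps into $\Sigma\times\cm^\nu$, which is of finite type near that point by Proposition~\ref{smooth}.

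Thus a neighbourhood of $z$ in $Y$ is a variety, on which $\pr_i$ is a morphism. For its subvarieties, the dimension of Section~\ref{grass} is the usual one.

Now undo the translation and put $Y_0=Y$. Suppose that $Y_m\ni z$ is closed and irreducible, with a dense subset in $T_\kappa$, where $\kappa\ne\mu$. Then $Y_m\setminus T_\kappa$ contains $z$, and it is the preimage in $Y_m$ of a hyperplane section in level $0$. By Krull's theorem it has an irreducible component $Y_{m+1}$ through $z$ of codimension one. A dense subset of $Y_{m+1}$ lies in some $T_{\kappa'}$ with $\kappa<\kappa'\le\mu$. After at most $k$ steps we reach a set $Y_m$ with a dense subset in $T_\mu$. Then $Y_m\cap T_\mu$ is the required cycle.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofs}

Let $\eta$ be an integral dominant gallery, of weight $\lam$. All its vertices satisfy $\alpha_i(\mu_j)\le\alpha_i(\lam)$. So $\lam$ is dominant, $U_{\mu_j}\subset U_\lam$, and $Z_\eta=\{t^\lam\}$.

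By Proposition~\ref{fold}, whenever $f_i\gamma$ is defined for an integral $\gamma$, we have
\begin{equation}\label{step}
\ov{Z_\gamma}\subset\ov{Z_{f_i\gamma}}=\ov{x_i(t^{M-1}\co)Z_\gamma},\qquad x_i(t^{M-1}\co)\subset G(\co),
\end{equation}
where $M=\varphi_i(\gamma)$. Hence $Z_\gamma\subset X_\lam$ for all $\gamma\in B(\eta)$, and all weights in $B(\eta)$ are $\le\lam$. By symmetry, all dominant galleries in $B(\eta)$ have weight $\lam$. So the highest weight is well defined.

It also follows that every $\gamma\in B(\eta)$ has the form $f_{i_1}\cdots f_{i_d}\eta'$ with $\eta'$ dominant. Therefore
\begin{equation}\label{monomial}
Z_\gamma=F_{i_1}\cdots F_{i_d}\{t^\lam\}.
\end{equation}
By Proposition~\ref{bound}\,c), this is a maximal cycle with $\lam(Z_\gamma)=\lam$. By \eqref{step} and induction on $d$, the set $\cg^\lam\cap Z_\gamma$ is dense in $Z_\gamma$.

\begin{proof}[Proof of b)]
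Let $\gamma\sim\delta$. A monomial in the $e_i$ which makes $\gamma$ dominant also makes $\delta$ dominant, with the same weight. So $Z_\gamma=Z_\delta$ by \eqref{monomial}.

Conversely, let $Z_\gamma=Z_\delta$. Then $\gamma$ and $\delta$ have the same weight and the same values of $\varphi_i$ and $\varepsilon_i$. So the same root operators are defined on them. When they are defined, $Z_{f_i\gamma}=Z_{f_i\delta}$ by Proposition~\ref{fold}, and $Z_{e_i\gamma}=Z_{e_i\delta}$ by Propositions~\ref{fold} and~\ref{bound}\,d). By induction on the length of a monomial, $\gamma\sim\delta$.
\end{proof}

\begin{lem}\label{recognize}
Let $\lam$ be dominant. Every maximal cycle $Z\subset X_\lam\cap T_\mu$ with $\lam(Z)=\lam$ equals $Z_\delta$ for some $\delta\in B(\lam)$.
\end{lem}

\begin{proof}
We use induction on $\hgt(\lam-\mu)$, the case $\mu=\lam$ being clear. The closure of $U(\co)Z$ in $T_\mu$ is a cycle in $X_\lam$. By Proposition~\ref{bound}\,a) it equals $Z$. Thus $Z$ is stable under all $y_i(\co)$, and so $\varphi_i(Z)\ge0$ for all $i$.

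Choose $i$ with $n=\varepsilon_i(Z)>0$, and put $M=\varphi_i(Z)$. Since $M\ge0$, Lemma~\ref{sharp} gives $Z^\sharp\subset X_\lam$. By induction $Z^\sharp=Z_\delta$ with $\delta\in B(\lam)$, and $\varphi_i(\delta)=M+n\ge n$. Hence $f_i^n\delta$ is defined, and $Z=F_i^nZ^\sharp=Z_{f_i^n\delta}$.
\end{proof}

\begin{lem}\label{opencell}
For $z\in\cg^\lam$ there is $u\in U(\bc)$ with $uz\in S_\lam$.
\end{lem}

\begin{proof}
Write $z=gt^\lam$ with $g\in G(\co)$. We have $\ell_j(uz)\le\Lambda_j(\lam)$, with equality if the coefficient of $v_j$ in $g^{-1}u^{-1}v_j$ is a unit of $\co$. Modulo $t$, this coefficient is the value on $u^{-1}v_j$ of a nonzero linear form which involves finitely many weight spaces of $V_j$. The vector $v_j$ generates $V_j$ under the $\sff_i$. So this value is a nonzero polynomial function of $u$, and a generic $u$ works for all $j$.
\end{proof}

\begin{proof}[Proof of c) and a)]
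Let $\mathcal U$ be the union of the $Z_\delta$ with $\delta\in B(\lam)$. We claim that $\cg^\lam\subset\mathcal U$. The set $\mathcal U$ contains $t^\lam$ and is stable under $U(\co)$. So it suffices to show that $z=gz'$ lies in $\mathcal U$ whenever $z'\in Z_\delta\cap\cg^\lam$ and $g\in L_i(\co)$.

Put $\delta'=f_i^{\varphi_i(\delta)}\delta$, and let $Y$ be the closure of $Z_{\delta'}$ in the $i$-topology. Then $Z_\delta\subset Y\subset X_\lam$. The set $Y$ is stable under $U(\co)$ and, by Proposition~\ref{fold}, under $L_i(\co)$. So $z\in Y$. By Lemma~\ref{opencell} we may assume that $z\in S_\lam$.

Let $z\in T_\mu$. Then $\delta'$ has weight $\mu-k\alpha_i^\vee$ for some $k\ge0$, and $\dim Y=\hgt(\lam-\mu)+k$. By Proposition~\ref{cut}, the point $z$ lies on a cycle $Z\subset X_\lam\cap T_\mu$ of dimension at least $\hgt(\lam-\mu)$. This cycle is maximal, with $\lam(Z)=\lam$. By Lemma~\ref{recognize} it lies in $\mathcal U$, which proves the claim.

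Consequently, the closure of $\cg^\lam\cap T_\mu$ is the union of the $Z_\delta$ with $\delta\in B(\lam)$ of weight $\mu$. These cycles are finite in number and all have dimension $\hgt(\lam-\mu)$. So they are exactly the irreducible components. If $Z_\delta=Z_{\delta'}$, then by b) the same monomial in the $e_i$ takes $\delta$ and $\delta'$ to galleries of weight $\lam$. Both of these are the segment $(0,\lam)$, so $\delta=\delta'$. This proves c).

Part a) follows from c), \eqref{monomial} and Lemma~\ref{recognize}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{monoid}]
Let $\gamma$ and $\delta$ be admissible. Then $\gamma*\delta$ is integral by Lemma~\ref{titscone}. The weights in its crystal are bounded above by the sum of the two highest weights, so it is admissible. Since $t^\mu U_\omega t^{-\mu}=U_{\mu+\omega}$, we have $Z_{\gamma*\delta}=Z_\gamma\cdot Z_\delta$. Now apply Theorem~\ref{main}.
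\end{proof}

\begin{proof}[Proof of Corollary~\ref{stable}]
We may assume $\mu=0$ and $\lam=\nu$. The map $u\mapsto u^{-1}t^0$ identifies the locus $\{Q_j=t^{\nu_j}\text{ for all }j\}$ in $\cm^\nu(\bc)$ with $S_\nu\cap T_0$. This locus is given by $\hgt\nu$ equations. By Proposition~\ref{smooth}, each of its points lies on an irreducible subvariety of dimension at least $\hgt\nu$. The closure of such a subvariety in $T_0$ is bounded, because the induction in Lemma~\ref{basic}\,a) bounds the pole order of $\log u$ in each height. So this closure is a maximal cycle. By Proposition~\ref{bound}\,b) and c), it has the form $F_{i_1}\cdots F_{i_d}\{t^\nu\}$ with $d=\hgt\nu$, and there are only finitely many of these.
\end{proof}

\section{The two hypotheses}\label{examples}

Torres \cite{To2} gave non-integral galleries in type $C$ for which the expected statement fails. Here is an example in type $A_2$.

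\begin{exam}
Let $\theta^\vee=\alpha_1^\vee+\alpha_2^\vee$ and $\gamma=(0,\frac12\theta^\vee,0)$. This gallery is dominant but not integral. The set $Z_\gamma$ is the line $\exp(\bc\,t^{-1}[\sff_1,\sff_2])t^0$, and $\lam(Z_\gamma)=\theta^\vee$ has height $2$. So $Z_\gamma$ is not maximal, and hence it is not an MV-cycle of any type.
\end{exam}

In finite type every integral gallery is admissible, so the second hypothesis matters only in infinite type. It cannot be removed there, even for galleries whose steps are coweights.

\begin{prop}
Take the Cartan matrix $\left(\begin{smallmatrix}2&-3\\-3&2\end{smallmatrix}\right)$ and $X^\vee=Q^\vee$. Put $\mu=3\alpha_1^\vee-3\alpha_2^\vee$ and $\omega=-\alpha_1^\vee-4\alpha_2^\vee$. Then the galleries $(0,\mu)$ and $(0,\omega,\mu)$ are integral and plactic equivalent, but $Z_{(0,\mu)}\ne Z_{(0,\omega,\mu)}$.
\end{prop}

\begin{proof}
In the coordinates $(\alpha_1,\alpha_2)$ we have $\mu=(15,-15)$ and $\omega=(10,-5)$. The Weyl group preserves the form $\alpha_1^2+3\alpha_1\alpha_2+\alpha_2^2$. Where this form is negative, $\alpha_1$ and $\alpha_2$ have opposite signs. Let $D$ be the convex cone where the form is negative and $\alpha_1>0$. It contains $\mu$, $\omega$ and $\mu-\omega$.

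For $n\in\bz$ put $i_n=1$ if $n$ is even and $i_n=2$ if $n$ is odd. Define Weyl group elements by $w_0=1$ and $w_{n+1}=s_{i_n}w_n$. On $w_nD$ the root $\alpha_{i_n}$ is positive and the other simple root is negative. We say that a step in $w_nD$ has index $n$.

Let $\mathcal C$ be the set of galleries whose steps have indices $n_1\le\dots\le n_r$, and which satisfy
$$
\alpha_{i_n}(\mu_j)\in\bz\qquad\text{whenever }n_j\le n<n_{j+1}.
$$
All peaks along such a gallery are integers. We check that $\mathcal C$ is stable under $f_i$. The root $\alpha_i$ increases along the reflected part, so each index there goes up by one. At an interior vertex of this part, either the two indices are equal or both coordinates are integers, and the reflection preserves this. At $\mu_p$ the only new condition is $\alpha_i(\mu_p)\in\bz$, which holds. At $\mu_q$, unless it is the endpoint, $\alpha_i$ starts to decrease. So the index did jump there, and the indices stay in order. From $\mu_q$ on, the vertices move by the integral vector $-\alpha_i^\vee$. The argument for $e_i$ is the same, with indices going down by one and the roles of $\mu_p$ and $\mu_q$ exchanged. Hence all galleries in $\mathcal C$ are integral.

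We now deform, as in the proof of the isomorphism theorem in \cite{Li95}. For $0\le\tau\le1$, the gallery
$$
\gamma_\tau=\big(0,\ \tfrac{1-\tau}2\mu+\tau\omega,\ \mu\big)
$$
lies in $\mathcal C$. On parametrized integral galleries with $\varphi_i=M$, the root operators are given by
\begin{align*}
(f_i\gamma)(s)&=\gamma(s)-\max\big(0,\ \max_{s'\le s}\alpha_i(\gamma(s'))-M+1\big)\alpha_i^\vee,\\
(e_i\gamma)(s)&=\gamma(s)+\alpha_i^\vee-\max\big(0,\ \max_{s'\ge s}\alpha_i(\gamma(s'))-M+1\big)\alpha_i^\vee .
\end{align*}
These formulas are continuous in $\gamma$. The function $\varphi_i=\max\alpha_i$ is continuous and takes integer values, so it is constant in any continuous family of integral galleries. By induction on the length, a monomial is defined either on all $\gamma_\tau$ or on none. Thus $\gamma_0\sim\gamma_1$.

Finally, the quotient of $U$ by the roots of height $\ge3$ is the group of unitriangular $3\times3$ matrices, with $\sff_1\mapsto E_{12}$ and $\sff_2\mapsto E_{23}$. Consider the closed subset of $U(\ck)$ given by $u_{12}\in t^{-15}\co$ and $u_{13}\in\co$. It contains $U_0$. It is stable under right multiplication by $U_\mu$, whose elements have $u_{12}\in t^{-15}\co$, $u_{23}\in t^{15}\co$ and $u_{13}\in\co$. So it contains the preimage of $Z_{(0,\mu)}$. It does not contain the element $\exp(t^{-5}[\sff_1,\sff_2])$ of $U_\omega$. Hence the two sets are different.
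\end{proof}

\end{document}
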